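\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Soul}{\Sigma}
\newcommand{\RN}{R^\nabla}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}

\begin{document}

\title{Connection metrics with nonnegative curvature on $S^n\times\R^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tapp proved that a nonnegatively curved connection metric on an $\R^4$-bundle over $S^2$ has its normal holonomy in a maximal torus. He had earlier conjectured that, over any $n$-dimensional soul, the normal holonomy group of such a metric embeds in $SO(n)$. We first classify these metrics up to isometry on all vector bundles over $S^2$, and confirm the conjecture at the Lie algebra level for simply connected souls of dimension three. We then disprove it: $S^7\times\R^8$ carries nonnegatively curved connection metrics with normal holonomy group $SO(8)$, and there are counterexamples for every $n\geq 9$.
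\end{abstract}

\maketitle

\section{Introduction and Background}
Nonnegatively curved connection metrics over $S^2$ have so far been studied one rank at a time. Plane bundles were treated in~\cite{SW,Y}, bundles of rank three in~\cite{T2}, and bundles of rank four in~\cite{T3}. In each case the holonomy group is very small. The purpose of this paper is to find out how far this rigidity extends, both in the rank of the bundle and in the dimension of the base.

Let $M$ be a complete open manifold with nonnegative sectional curvature, and let $\Soul\subset M$ be a soul~\cite{CG}. The Sharafutdinov map $\pi:M\to\Soul$ is a smooth Riemannian submersion~\cite{P,W}. As in~\cite{T2}, the metric is called a \emph{connection metric} if the fibers of $\pi$ are totally geodesic. No symmetry of the fibers is assumed. We write $\nabla$ for the connection in the normal bundle $\nu(\Soul)$, and $\RN$ for its curvature. The holonomy group of $\nabla$ is the \emph{normal holonomy group}. Unnormalized sectional curvatures are denoted by $k_M$, $k_\Soul$, and so on, and $\RN(V,W)X\in T_p\Soul$ is defined by $\lb\RN(V,W)X,Y\rb=\lb\RN(X,Y)V,W\rb$. For connection metrics, the soul inequality takes the following form.

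\begin{prop}[\cite{SW,T1}]
For a connection metric with nonnegative curvature, all $X,Y\in T_p\Soul$ and $V,W\in\nu_p(\Soul)$ satisfy
\begin{equation}\label{soul}
\lb (D_X\RN)(X,Y)V,W\rb^2\leq|\RN(V,W)X|^2\cdot k_\Soul(X,Y).
\end{equation}
\end{prop}

For $\R^4$-bundles over $S^2$, Tapp deduced that the normal holonomy group lies in a maximal torus of $SO(4)$, and that the two resulting plane bundles have proportional curvatures~\cite[Propositions~1.5 and~2.1]{T3}. He left open whether the connections with non-parallel curvature allowed by~\eqref{soul} really occur. His theorem confirms a case of the following.

\begin{conj}[{Tapp, \cite[Conjecture~2.2]{T2}}]\label{conj}
If a nonnegatively curved connection metric has an $n$-dimensional soul, then its normal holonomy group embeds in $SO(n)$.
\end{conj}

Flat bundles, and the spinor bundle of the round $S^3$, show that this should be read up to local isomorphism, that is, as a statement about Lie algebras. Our main result is that even this form of the conjecture is false, although it holds in low dimensions.

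\begin{theorem}\label{main}
Consider nonnegatively curved connection metrics with a simply connected soul of dimension $n$ and of arbitrary codimension.
\begin{enumerate}
\item If $n\leq3$, then the normal holonomy algebra embeds in $\so(n)$.
\item If $n=7$ or $n\geq 9$, then there is such a metric whose normal holonomy algebra does not embed in $\so(n)$.
\end{enumerate}
\end{theorem}

We do not know what happens for $n=4,5,6,8$.

The paper is arranged as follows. Section~2 records the curvature of a connection metric. In Section~3 we prove an existence criterion.

\begin{prop}\label{exist}
Let $\Soul$ be a closed manifold with positive sectional curvature, and let $E\to\Soul$ be a Euclidean vector bundle of rank $k\geq2$ with a compatible connection $\nabla$. Suppose there is a constant $0\leq\theta<1$ such that, for all $X,Y,V,W$,
\begin{equation}\label{theta}
\lb (D_X\RN)(X,Y)V,W\rb^2\leq\theta^2\,|\RN(V,W)X|^2\cdot k_\Soul(X,Y).
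\end{equation}
Then $E$ admits a complete nonnegatively curved connection metric with rotationally symmetric fibers, soul $\Soul$, and normal connection $\nabla$.
\end{prop}

Criteria of this kind go back to Strake and Walschap~\cite{SW}, whose version has an extra factor $\frac12$ on the right. Tapp~\cite[Theorem~B]{T1} removed that factor when~\eqref{soul} is strict. Strictness is impossible over an odd-dimensional base, so it matters here that both sides of~\eqref{theta} may vanish.

Section~4 contains the classification over $S^2$.

\begin{theorem}\label{class}
A nonnegatively curved connection metric whose soul is diffeomorphic to $S^2$ and has codimension $k$ is isometric to
$$\Soul\times N\qquad\text{or}\qquad\left((S^3,g_0)\times N\right)/S^1.$$
Here $N$ is complete, nonnegatively curved, and diffeomorphic to $\R^k$. In the second case, $S^1$ acts isometrically on $N$, and $g_0$ is a nonnegatively curved invariant metric on the Hopf bundle with fibers of constant length. In particular, the normal holonomy group is trivial or a circle.
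\end{theorem}

Conversely, all of these spaces have nonnegative curvature and totally geodesic fibers over $S^2$. For $k=3$, the quotient description is due to Tapp~\cite[Proposition~1.2]{T2}, without the assertion that the two factors are nonnegatively curved. We also answer the question left open in~\cite{T3}.

\begin{cor}\label{real}
A metric on $S^2$ with Gauss curvature $K$ and a non-flat connection $\nabla$ are the soul metric and normal connection of a nonnegatively curved connection metric if and only if $\RN=f\,dA\otimes L$, where $L$ is a parallel field of skew-symmetric endomorphisms and $|df|^2<Kf^2$ everywhere.
\end{cor}

Section~5 treats three-dimensional souls. In Section~6 we construct the basic counterexample. Identifying $S^7\times\R^8$ with the real spinor bundle of $S^7$, and writing Clifford multiplication as juxtaposition, we have:

\begin{prop}\label{seven}\textbf{(Properties of the metrics on $S^7\times\R^8$)}
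For each $t\in(0,1)$ there is a complete nonnegatively curved connection metric on $S^7\times\R^8$ with the following properties. In (4) and (5), $X$ and $Y$ are orthonormal.
\begin{enumerate}
\item The soul is the unit sphere, and the fibers are rotationally symmetric.
\item $Spin(8)$ acts by isometries, transitively on each distance sphere about the soul.
\item The normal connection is $\nabla_X=\nabla^0_X+\frac t2X$, where $\nabla^0$ is the spin connection.
\item $\RN(X,Y)=\frac12(t^2-1)\,XY$.
\item $(D_X\RN)(X,Y)=\frac12t(1-t^2)\,Y$.
\item The normal holonomy group is $SO(8)$.
\end{enumerate}
\end{prop}

The other main result of~\cite{T3} extends Wilking's metric on $S^2\times S^3$ to a metric on $S^2\times\R^4$ with normal holonomy group $SO(4)$, which is not a connection metric. In the last section we observe that, for general metrics over $S^2$, every semisimple group occurs.

\section{The curvature of a connection metric}
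Let $\pi:M\to\Soul$ be a Riemannian submersion with totally geodesic fibers and complete total space. Horizontal lifting of paths induces isometries between the fibers~\cite[9.56]{B}. For basic fields $X,Y$, the O'Neill tensor $A_XY$ restricts to a Killing field on each fiber $F$. We write $\nabla^F$ for the Levi-Civita connection of $F$.

When $\pi$ is a Sharafutdinov map, the holonomy isometries of $F$ fix the point $F\cap\Soul$, and are determined by their derivatives there. Thus the normal holonomy group acts isometrically on $F$, and $M$ is the $F$-bundle associated with the holonomy bundle of $\nabla$.

The following formula is standard; compare~\cite{SW}.

\begin{lem}\label{curv}
For horizontal $X,Y$ and vertical $U,W$,
\begin{align*}
k_M(X+U,Y+W)={}&k_\Soul(X,Y)-3|A_XY|^2+|A_XW-A_YU|^2\\
&+2\lb(D_XA)_XY,W\rb-2\lb(D_YA)_XY,U\rb\\
&+k_F(U,W)+6\lb\nabla^F_U(A_XY),W\rb-4q,
\end{align*}
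where $q=\lb A_XU,A_YW\rb-\lb A_XW,A_YU\rb$.
\end{lem}
\begin{proof}
Regard the curvature of $M$ as a symmetric form $\mathcal R$ on bivectors. The quantity
$$s:=\lb(D_UA)_XY,W\rb=\lb\nabla^F_U(A_XY),W\rb-q$$
is skew-symmetric in $U,W$. By O'Neill's formulas~\cite[9.28]{B}, the components of $\mathcal R$ with exactly three vertical entries vanish, and for horizontal $Z$,
\begin{align*}
k_M(X,Y)&=k_\Soul(X,Y)-3|A_XY|^2, & k_M(X,W)&=|A_XW|^2,\\
\mathcal R(X\wedge Y,Z\wedge W)&=\lb(D_ZA)_XY,W\rb, & k_M(U,W)&=k_F(U,W),\\
\mathcal R(X\wedge W,Y\wedge U)&=\lb A_XW,A_YU\rb-s, & \mathcal R(X\wedge Y,U\wedge W)&=2s+q.
\end{align*}
Now evaluate $\mathcal R$ on $X\wedge Y+(X\wedge W-Y\wedge U)+U\wedge W$.
\end{proof}

\section{Constructing connection metrics}
\begin{proof}[Proof of Proposition~\ref{exist}]
For $0<\epsilon\leq1$, give each fiber the metric
$$dr^2+\phi(r)^2g_{S^{k-1}},\qquad\phi(r)=\epsilon\tanh(r/\epsilon).$$
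Declare the horizontal spaces of $\nabla$ to be orthogonal to the fibers and to project isometrically to $\Soul$. The resulting metric is complete and has totally geodesic fibers. We will show that it has nonnegative curvature for small $\epsilon$.

By continuity, it suffices to consider a plane at a point $rV$, with $|V|=1$ and $r>0$, whose projection to $\Soul$ is two-dimensional. Such a plane has a basis $\{X+U,Y+W\}$ with $X,Y$ horizontal and orthonormal. In polar coordinates on the fiber, write
$$U=a\,\partial_r+u/\phi,\qquad W=b\,\partial_r+w/\phi,\qquad u,w\in T_VS^{k-1}=V^\perp.$$
After rotating the basis, we may assume that $u\perp w$ and $|u|\leq|w|$. Set
$$m=|u|\,|w|,\qquad \ell=\phi'\,|aw-bu|,\qquad z=|A_XW-A_YU|,\qquad\kappa=k_\Soul(X,Y).$$
The point of the rotation is that $|u|\leq\sqrt m$.

Since $\phi'=1-\phi^2/\epsilon^2\in(0,1]$, we have
$$k_F(U,W)=-\frac{\phi''}{\phi}|aw-bu|^2+\frac{1-\phi'^2}{\phi^2}\,m^2\geq\frac{\ell^2+m^2}{\epsilon^2}.$$
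A skew-symmetric endomorphism $L$ of the fiber induces a Killing field $L^*$, with
$$\lb L^*,W\rb=\phi\lb LV,w\rb,\qquad\lb\nabla^F_UL^*,W\rb=\phi'\lb LV,aw-bu\rb+\lb Lu,w\rb.$$
Moreover $A_XY=-\frac12\RN(X,Y)^*$, and the vertical part of $(D_ZA)_XY$ equals $-\frac12(D_Z\RN)(X,Y)^*$. Let $C$ denote constants depending only on $\Soul$ and $\nabla$. As $\phi\leq\epsilon\leq 1$, we obtain
\begin{gather*}
|A_XY|\leq C\epsilon,\qquad|q|\leq Cm,\qquad|\lb\nabla^F_U(A_XY),W\rb|\leq C(\ell+m),\\
|A_YU|+|\lb(D_YA)_XY,U\rb|\leq C|u|\leq C\sqrt m.
\end{gather*}
The remaining term in Lemma~\ref{curv} is controlled by~\eqref{theta}:
$$|\lb(D_XA)_XY,W\rb|\leq\theta\sqrt\kappa\,|A_XW|\leq\theta\sqrt\kappa\,z+C\sqrt m.$$
Altogether,
$$k_M(X+U,Y+W)\geq\left(\kappa-2\theta\sqrt\kappa\,z+z^2\right)+\left(\frac{\ell^2+m^2}{\epsilon^2}-C\left(\epsilon^2+\ell+m+\sqrt m\right)\right).$$
The first parenthesis is at least $(1-\theta^2)\min\sec_\Soul>0$. The infimum of the second over $\ell,m\geq0$ tends to $0$ as $\epsilon\to0$. Hence the curvature is nonnegative for small $\epsilon$.

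Because $\phi$ is bounded, the rays starting on the zero section are radial, and each has Busemann function $r$. So the zero section is the soul, and the bundle projection is the Sharafutdinov map.
\end{proof}

\section{Connection metrics over $S^2$}
In this section $M$ has a nonnegatively curved connection metric, and $\Soul$ is a two-sphere with Gauss curvature $K$. The fiber $F$ is complete, contractible and nonnegatively curved, so it is diffeomorphic to $\R^k$. If $\nabla$ is flat, then $M=\Soul\times F$. We assume from now on that $\nabla$ is not flat.

\begin{lem}\label{circle}
We have $\RN=f\,dA\otimes L$ with $f>0$ and $L$ parallel. The normal holonomy group is a circle.
\end{lem}
\begin{proof}
Write $\RN=dA\otimes R$. For a unit vector $X$, inequality~\eqref{soul} reads
$$\lb(D_XR)V,W\rb^2\leq K\lb RV,W\rb^2.$$
Thus $(D_XR)V$ is a multiple of $RV$ for every $V$. It follows that $D_XR=S\circ R$, where $S$ is an endomorphism of the image of $R$ for which every vector is an eigenvector. Hence $D_XR=\lambda R$, with $\lambda^2\leq K$. By Gronwall's inequality $R$ vanishes nowhere, and $R/|R|$ is parallel.

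Write $R=fL$ with $L$ parallel, $f>0$ and $\int_\Soul f=2\pi$. By the Ambrose--Singer theorem the holonomy algebra is $\R L$, so $\nu(\Soul)$ is a sum of parallel plane bundles and a flat bundle. The rotation speeds of $L$ in these planes are their Euler numbers. These are integers, so $L$ generates a circle.
\end{proof}

The holonomy bundle is a circle bundle with nowhere vanishing curvature, so it is covered by the Hopf bundle. Therefore $M=S^3\times_{S^1}F$, where $S^1$ acts isometrically on $F$ and the connection form $\alpha$ on $S^3$ has curvature $f\,dA$, up to sign. Let $\xi$ be the Killing field on $F$ generating the action. It vanishes at $o=F\cap\Soul$, but not identically.

The next lemma separates the curvature condition into one on the base and one on the fiber.

\begin{lem}\label{separate}
There is a number $t>0$ such that
\begin{equation}\label{base}
K-\frac{|df|^2}{f^2}\geq\frac34t^2f^2\quad\text{on }\Soul,
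\end{equation}
and such that the function $h=t^2-|\xi|^2$ is nonnegative and satisfies
\begin{equation}\label{fiber}
h\cdot k_F(U,W)\geq3\lb\nabla^F_U\xi,W\rb^2\quad\text{on }F.
\end{equation}
\end{lem}
\begin{proof}
For a suitably oriented orthonormal basis $\{X,Y\}$ we have $A_XY=\frac12f\xi$, and $q=0$. Put $Z=\lb\xi,W\rb X-\lb\xi,U\rb Y$. Lemma~\ref{curv} becomes
\begin{equation}\label{two}
\begin{split}
k_M(X+U,Y+W)={}&K-\tfrac34f^2|\xi|^2+\left(\tfrac14f^2|Z|^2+df(Z)\right)\\
&+\left(k_F(U,W)+3f\lb\nabla^F_U\xi,W\rb\right).
\end{split}
\end{equation}
The last parenthesis depends on $U,W$ only through $U\wedge W$. Suppose that $U,W$ span a plane which is not perpendicular to $\xi$. Acting on the pair $(U,W)$ by $SL(2,\R)$ fixes $U\wedge W$ and moves $Z$ through all non-zero vectors. Such planes are dense among the planes tangent to $F$. So the right side of~\eqref{two} remains nonnegative when $Z$ and $(U,W)$ are chosen independently.

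The minimum over $Z$ of the first parenthesis is $-|df|^2/f^2$. Let $\tau$ be the minimum over $\Soul$ of $\frac43(K-|df|^2/f^2)/f^2$. At a point where it is attained, replace $U$ by $sfU$ and divide by $f^2$. This gives
$$\tfrac34(\tau-|\xi|^2)+3s\lb\nabla^F_U\xi,W\rb+s^2k_F(U,W)\geq0\qquad\text{for all }s\in\R.$$
Taking $s=0$ shows that $\tau\geq\sup|\xi|^2>0$. Set $t=\sqrt\tau$. Then~\eqref{base} holds by definition, and~\eqref{fiber} says that the discriminant is nonpositive.
\end{proof}

\begin{lem}\label{positive}
The function $h$ is positive everywhere.
\end{lem}
\begin{proof}
We have $h(o)=t^2>0$. Consider a compact geodesic segment in $F$ starting at $o$, with unit tangent $T$. Since $\xi$ is a Jacobi field along it,
$$h'=-2\lb\nabla^F_T\xi,\xi\rb,\qquad h''=2k_F(T,\xi)-2|\nabla^F_T\xi|^2.$$
Inequality~\eqref{fiber} gives $h\,k_F(T,\xi)\geq\frac34h'^2$. It also gives $|\nabla^F_T\xi|^2\leq Ch$, where $C$ bounds the curvature along the segment. Thus $hh''\geq\frac32h'^2-2Ch^2$. As long as $h>0$, this means that $y=h^{-1/2}$ satisfies $y''\leq Cy$. Such a positive function cannot blow up in finite time, so $h$ never reaches $0$.
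\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $g_0=g_\Soul+t^2\alpha^2$. Formula~\eqref{two}, applied with a circle as the fiber and $|\xi|=t$, shows that~\eqref{base} is equivalent to $g_0$ having nonnegative curvature; compare~\cite{Y}.

To construct $N$, we undo a Cheeger deformation~\cite{C}. Let $\xi^\flat=g_F(\xi,\cdot)$, and let $N$ be the manifold $F$ with the metric
$$g_N=g_F+\frac1h\,\xi^\flat\otimes\xi^\flat.$$
This metric is smooth by Lemma~\ref{positive}. It is $S^1$-invariant, and it is complete because $g_N\geq g_F$.

Consider the action map $(S^1,t^2d\vartheta^2)\times N\to F$. In the following formulas, unlabeled inner products refer to $g_F$. The fibers of the map are tangent to $(-\partial_\vartheta,\xi)$, which has squared length $t^4/h$. Along $\vartheta=0$, the lift of $U\in TF$ orthogonal to this field is
$$\left(t^{-2}\lb\xi,U\rb\,\partial_\vartheta,\ \hat U\right),\qquad\hat U=U-t^{-2}\lb\xi,U\rb\,\xi.$$
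The lift has length $|U|$, so the map is a Riemannian submersion. Its horizontal distribution is the kernel of $d\vartheta-t^{-2}\xi^\flat$, with $\xi^\flat$ pulled back from $F$. O'Neill's formula therefore gives
$$k_F(U,W)=k_N(\hat U,\hat W)+\frac3h\lb\nabla^F_U\xi,W\rb^2.$$
The map $U\mapsto\hat U$ is invertible because $h>0$. By~\eqref{fiber}, $N$ has nonnegative curvature.

Finally, $((S^3,g_0)\times N)/S^1\to\Soul$ is a Riemannian submersion whose horizontal distribution is induced by $\alpha$. We have just seen that its fibers carry the metric $g_F$. Hence it is isometric to $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{real}]
Necessity follows from Lemma~\ref{circle} and~\eqref{base}. Conversely, the stated condition forces $K>0$, and it gives~\eqref{theta} with $\theta^2=\max\left(|df|^2/(Kf^2)\right)<1$.
\end{proof}

For example, let $z$ be a height function on the unit sphere, and give the plane bundle of Euler number one a connection with curvature proportional to $e^{\lambda z}$. The sum of two copies of this bundle is $S^2\times\R^4$. Its connection satisfies~\eqref{soul} exactly when $|\lambda|\leq1$, and comes from a nonnegatively curved connection metric exactly when $|\lambda|<1$.

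\section{Three-dimensional souls}
In this section $M$ has a nonnegatively curved connection metric, and $\Soul$ is simply connected and three-dimensional. Write $\RN(X,Y)=\Phi(X\times Y)$. At each $p\in\Soul$, let $\hh\subset\so(\nu_p)\cong\Lambda^2\nu_p$ be the holonomy algebra, and let $\rr=\Phi(T_p\Soul)\subset\hh$.

For $\sigma\in\Lambda^2\nu_p$, define
$$\Phi_\sigma(Z)=\lb\Phi(Z),\sigma\rb,\qquad b_\sigma(X,Z)=\lb(D_X\Phi)(Z),\sigma\rb.$$
If $\sigma$ is decomposable and $X,Z$ are orthonormal, then~\eqref{soul} gives
\begin{equation}\label{three}
|b_\sigma(X,Z)|\leq C\,\big|\Phi_\sigma|_{X^\perp}\big|.
\end{equation}
By the Bianchi identity, $b_\sigma$ has trace zero. A trace-free bilinear form is determined by its values on orthonormal pairs, so $|b_\sigma|\leq C'|\Phi_\sigma|$ for decomposable $\sigma$. By Gronwall's inequality, the condition $\Phi_\sigma=0$ is then preserved by parallel transport. The Ambrose--Singer theorem shows that a decomposable $\sigma$ orthogonal to $\rr$ is orthogonal to $\hh$. Equivalently,
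\begin{equation}\label{orbits}
\hh V=\rr V\quad\text{for all }V\in\nu_p.
\end{equation}
This is an instance of Speran\c{c}a's Ambrose--Singer theorem for totally geodesic foliations~\cite{S}. It bounds the dimension of the holonomy orbits by three. We need the following stronger fact, whose analog fails for the metrics of Proposition~\ref{seven}.

\begin{lem}\label{span}
At every point, $\rr=\hh$.
\end{lem}
\begin{proof}
If some vector has trivial isotropy algebra, this follows from~\eqref{orbits}. Assume otherwise. Decompose $\nu_p$ into irreducible summands. Choose $V$ with $\dim\hh V$ maximal and with a non-zero component in each summand.

Let $0\neq L\in\hh$ satisfy $LV=0$. The image of $L$ lies in $\hh V$, since if $LW\notin\hh V$, then $\hh(V+sW)$ has larger dimension for small $s\neq0$. Hence $L$ has rank two. For the same reason, the isotropy algebra of $V$ embeds in $\so(\hh V)$, so $\dim\hh\leq6$.

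Having rank two, $L$ acts on just one summand $\nu'$, and so does the ideal $\hh'$ which it generates. Since $L$ annihilates the component of $V$ in $\nu'$, we have $\dim\nu'\geq3$. The restriction of $\hh$ to $\nu'$ is therefore non-abelian, and its center has dimension at most one. So it is $\su(2)$, $\mathfrak u(2)$ or $\so(4)$. In a faithful irreducible representation of one of these algebras, the weights show that at least half of the eigenvalues of a non-zero element are non-zero. Thus $\dim\nu'$ is $3$ or $4$.

Suppose that $\dim\nu'=3$. Then $\hh'=\so(\nu')$. The complementary ideal acts only on $\nu'^\perp$, with orbits of dimension at most one, so it has dimension at most one. Every element of $\hh$ is then the orthogonal projection of a bivector $(V'+V'')\wedge(W'+W'')$, with $V',W'\in\nu'$ and $V'',W''\perp\nu'$. By~\eqref{orbits}, no non-zero element of $\hh$ is orthogonal to $\rr$.

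Suppose that $\dim\nu'=4$. The restriction of $\hh$ contains one of the two simple ideals of $\so(\nu')$. As $L$ has a non-zero component in both of them, $\hh'$ contains that ideal too. So $\hh'$ already has three-dimensional orbits in $\nu'$, and $\hh$ must act trivially on $\nu'^\perp$.

We now work in $\Lambda^2\nu'$, where the Pfaffian is a quadratic form of signature $(3,3)$ whose null vectors are the decomposable bivectors. By~\eqref{orbits}, $\rr^\perp$ contains no non-zero null vector, so $\dim\rr=3$ at every point. For $X\neq0$, the space $\Phi(X^\perp)^\perp$ has dimension four. The Pfaffian is indefinite on it, so it is spanned by decomposable bivectors. It also contains $\rr^\perp$. Hence~\eqref{three} gives $b_\sigma(X,Z)=0$ whenever $\sigma\in\rr^\perp$ and $X\perp Z$, and therefore $b_\sigma=0$. This says that $\rr$ is a parallel subbundle, so $\rr=\hh$ by the Ambrose--Singer theorem.
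\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The case $n=2$ is Lemma~\ref{circle}. For $n=3$, Lemma~\ref{span} gives $\dim\hh\leq3$, so $\hh$ is $\so(3)$ or abelian. We assume that $\hh$ is abelian and non-zero, and show that $\dim\hh=1$.

The elements of $\hh$ extend to parallel sections, and $\RN$ is a closed $\hh$-valued two-form. Choose $x\in F$ at which the evaluation map $\hh\to T_xF$ is injective. This gives $\hh$ an inner product, which does not change as $x$ moves along horizontal curves. Fix $0\neq W\in\hh$, and put $\beta=-\frac12\lb\RN,W\rb$. This is a non-zero closed two-form. Lemma~\ref{curv} with $U=0$ gives, at every point of $\Soul$,
$$k_\Soul(X,Y)+|\beta(X,\cdot)|^2+2(D_X\beta)(X,Y)\geq\tfrac34|\RN(X,Y)|^2.$$
Since $H^2(\Soul;\R)=0$, we may write $\beta=d\eta$ with $\eta$ coclosed. Identify $\eta$ with a vector field and take $Y=2\eta$. Summing over an orthonormal basis $X=e_i$ and integrating, we get
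$$4\int_\Soul\mathrm{Ric}(\eta,\eta)-2\int_\Soul|\beta|^2\geq3\int_\Soul\sum_i|\RN(e_i,\eta)|^2.$$
By Bochner's formula, $\int\mathrm{Ric}(\eta,\eta)=\int\left(|d\eta|^2-|D\eta|^2\right)\leq\frac12\int|\beta|^2$. Therefore $\RN(\cdot,\eta)=0$. At a point where $\eta\neq0$, this forces $\dim\rr\leq1$, and Lemma~\ref{span} completes the proof.
\end{proof}

\section{Connection metrics on $S^7\times\R^8$}
Let $E$ be the real spinor bundle of the unit sphere $S^7$, which has rank eight. Tangent vectors act on $E$ by skew-symmetric endomorphisms satisfying $XY+YX=-2\lb X,Y\rb$. This action is parallel for the spin connection $\nabla^0$, whose curvature is $-\frac14(XY-YX)$. For $t\in\R$, consider the compatible connection
$$\nabla_X=\nabla^0_X+\tfrac t2X.$$
This family is familiar from the theory of Killing spinors~\cite{BFGK}. Its curvature is
$$\RN(X,Y)=\tfrac14(t^2-1)(XY-YX).$$
In particular, $\nabla$ is flat when $t=1$, so $E$ is the trivial bundle $S^7\times\R^8$.

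Put $c=\frac12(t^2-1)$. The tensor $\RN$ is $\nabla^0$-parallel, so for orthonormal $X,Y$,
\begin{equation}\label{spin}
\RN(X,Y)=c\,XY,\qquad(D_X\RN)(X,Y)=\tfrac t2\,[X,c\,XY]=-tc\,Y.
\end{equation}
Up to this point, the same computation works on every sphere. The next lemma uses that the rank of $E$ is exactly one more than the dimension of the base.

\begin{lem}\label{key}
The connection $\nabla$ satisfies~\eqref{theta} with $\theta=|t|$.
\end{lem}
\begin{proof}
We may assume that $X,Y$ are orthonormal and that $|V|=1$. The map $Z\mapsto ZV$ is a linear isometry from $T_pS^7$ into $V^\perp$. Both spaces have dimension seven, so it is onto. It therefore carries $X^\perp$ onto
$$\Pi=\mathrm{span}\{V,XV\}^\perp.$$
Multiplication by $X$ is an isometry of $E_p$ which preserves $\mathrm{span}\{V,XV\}$, and hence preserves $\Pi$. So $Z\mapsto XZV$ is also an isometry from $X^\perp$ onto $\Pi$. Writing $W^\Pi$ for the projection of $W$ to $\Pi$, we obtain from~\eqref{spin} that
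$$|\RN(V,W)X|=|c|\,|W^\Pi|,\qquad|\lb(D_X\RN)(X,Y)V,W\rb|=|tc|\,|\lb YV,W\rb|\leq|tc|\,|W^\Pi|.$$
Since $k_\Soul(X,Y)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seven}]
Let $0<t<1$. By Lemma~\ref{key} and Proposition~\ref{exist}, $E$ carries a complete nonnegatively curved connection metric with properties (1) and (3). Properties (4) and (5) are~\eqref{spin}. The natural action of $Spin(8)$ on $E=Spin(8)\times_{Spin(7)}\R^8$ preserves $\nabla^0$ and Clifford multiplication, so it is isometric. Since $Spin(7)$ is transitive on the unit sphere of $\R^8$, property (2) follows.

The holonomy algebra contains the values of $\RN$ and of $D\RN$. As $tc\neq0$, it contains the endomorphisms $e_i$ and $e_ie_j$ for $i<j$, where $e_1,\dots,e_7$ is an orthonormal basis of $T_pS^7$. In the Clifford algebra, these $28$ elements span a Lie algebra isomorphic to $\so(8)$. This algebra is simple, so it acts faithfully on $E_p$. By dimension, its image is all of $\so(E_p)$. This proves (6).
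\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The case $n=7$ is Proposition~\ref{seven}. For $n\geq9$, the tangent bundle of the round $S^{n-7}$ has a nonnegatively curved connection metric, by Proposition~\ref{exist} with $\theta=0$. Its product with the metric above is a connection metric with soul $S^7\times S^{n-7}$ and normal holonomy algebra $\so(8)\oplus\so(n-7)$.

Consider any embedding $\so(8)\subset\so(n)$, and let $m_1,\dots,m_j\geq1$ be the multiplicities of the distinct irreducible $\so(8)$-modules in $\R^n$. All such modules are of real type, so the centralizer of $\so(8)$ is $\bigoplus\so(m_i)$. The non-trivial ones have dimension at least eight, so $\sum m_i\leq n-7$. If $j=1$, then in fact $m_1\leq n/8<n-7$. Whether $j=1$ or $j>1$, the centralizer has smaller dimension than $\so(n-7)$. Hence $\so(8)\oplus\so(n-7)$ does not embed in $\so(n)$.
\end{proof}

\section{General metrics with nonnegative curvature over $S^2$}
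We end by showing how completely the holonomy restriction in Theorem~\ref{class} depends on the fibers being totally geodesic. The metrics below are due to Grove and Ziller~\cite{GZ}. We only choose the group diagram and compute the holonomy.

\begin{prop}
Let $H\subset SO(k)$ be connected and semisimple. Every rank $k$ vector bundle over $S^2$ whose structure group reduces to $H$ admits a complete nonnegatively curved metric with normal holonomy group $H$.
\end{prop}
\begin{proof}
Let $\hh$ be the Lie algebra of $H$. The pairs which generate $\hh$ form a non-empty open set~\cite{K}, invariant under rescaling of either member. In a Cartan subalgebra, the elements $\Lambda$ for which $\vartheta\mapsto\exp(\vartheta\Lambda)$, $0\leq\vartheta\leq2\pi$, is a loop in a given class of $\pi_1(H)$ form a coset of a full lattice. Their directions are therefore dense. So we can choose generators $\Lambda_\pm$ of $\hh$ which define loops in any two prescribed classes.

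Let $G=S^1\times H$ and $K_\pm=\{(e^{i\vartheta},\exp\vartheta\Lambda_\pm)\}$, and form the cohomogeneity one manifold
$$P=(G\times_{K_-}D^2)\cup_G(G\times_{K_+}D^2).$$
This is the principal $H$-bundle over $S^2$ classified by the difference of the two classes, so every principal $H$-bundle arises in this way. Its singular orbits have codimension two, so $P$ has a $G$-invariant metric with nonnegative curvature~\cite[Theorem~E]{GZ}. In that construction, each half is a Riemannian quotient of the product of $G$ with a rotationally symmetric disk. The radial segments over $e\in G$ thus form a geodesic $\gamma$ which is perpendicular to all orbits, and whose endpoints have isotropy groups $K_\pm$.

Let $\omega$ be the principal connection orthogonal to the $H$-orbits. Its holonomy algebra $\mathfrak k\subset\hh$ is the same at all points of the horizontal curve $\gamma$. The factor $S^1$ preserves $\omega$, and it moves the endpoints of $\gamma$ within their fibers by $\exp(\vartheta\Lambda_\pm)$. So both $\Lambda_+$ and $\Lambda_-$ normalize $\mathfrak k$, which is therefore an ideal.

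If $Z$ generates the $S^1$-action, then $\omega(Z)$ runs from $\Lambda_-$ to $\Lambda_+$ along $\gamma$. Its derivative $d\omega(\gamma',Z)$ is a value of the curvature form, and so lies in $\mathfrak k$. Hence $\Lambda_+-\Lambda_-\in\mathfrak k$. The semisimple algebra $\hh/\mathfrak k$ is thus generated by one element, and must vanish.

Finally, $(P\times\R^k)/H$ has nonnegative curvature, its soul is the zero section, and its normal connection is associated with $\omega$.
\end{proof}

In particular, for each $k\geq3$, both $\R^k$-bundles over $S^2$ admit nonnegatively curved metrics with normal holonomy group $SO(k)$. Whether the non-trivial $\R^3$-bundle admits such a metric was left open in~\cite{T2}.

\end{document}
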